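\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Kbar}{{\overline{K}}}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{tr\,deg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Constants of function fields over large fields]
{Defining the constants over large fields with one Fermat curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}\label{S:introduction}

\begin{definition}
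Call a field $k$ \defi{large} (or \defi{anti-Mordellic})
if $Y(k)$ is either empty or infinite for each smooth curve $Y$ over $k$.
\end{definition}

Large fields are infinite, and largeness is inherited by algebraic
extensions \cite[Proposition~1.2]{Pop1996}.

\begin{definition}
Given a finitely generated extension $K|k$,
the elements of $K$ algebraic over $k$ are the \defi{constants} of $K$.
\end{definition}

\begin{definition}\label{D:sets}
For a field $K$ and an element $a \in K$, put
\begin{align*}
  D &:= \{x \in K : y^{20}=1+x^{20} \text{ for some } y \in K\},\\
  S_a &:= \{s \in K : x,\ ax,\ sx,\ asx \in D
          \text{ for some } x \in K^\times\}.
\end{align*}
Let $\phi(t)$ be the following parameter-free formula in the language
of rings:
\[
  (\exists a)\ \bigl[\, 0 \in S_a \ \wedge\
  (\forall s)\,(s \in S_a \rightarrow 1+ts \in S_a) \,\bigr].
\]
\end{definition}

\begin{theorem}\label{T:constants}
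Let $k$ be a large field, and let $K|k$ be any finitely generated
extension. An element $t \in K$ satisfies $\phi(t)$ in $K$ if and only
if it is a constant.
\end{theorem}

That one formula can define the constants in all such fields is the
main theorem of Poonen and Pop \cite[Theorem~1.4]{PoonenPop}.
Our purpose is to give a simpler proof.
Theirs uses a non-isotrivial family of hyperelliptic curves, chosen
according to the characteristic, and two finiteness theorems taken
from \cite{Samuel1966}. Severi's theorem on subfields of genus $\ge 2$
deals with constant values of the parameter, and the Mordell conjecture
over function fields deals with nonconstant values.

We need neither theorem, and there is no non-isotriviality to check.
Both directions of Theorem~\ref{T:constants} come from one fact about
one curve: the nonconstant elements of $D$ generate a finitely generated
multiplicative group $\Gamma$.
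A nonzero constant $a \notin \Gamma$ makes $S_a$ equal to the field of
constants. On the other hand, if $t$ is nonconstant, then $\Gamma$ is
too small to contain all of $1+t$, $1+t+t^2$, \dots, even up to
constant factors.
In Section~\ref{S:Fermat} we prove the fact about $\Gamma$ from the
basic properties of regular functions and differentials on a projective
curve. The theorem is deduced in Section~\ref{S:constants}.

\begin{remark}
Writing each element of a large field as a ratio of two $x$-coordinates
on a curve is Koenigsmann's idea
\cite[proof of Theorem~2]{Koenigsmann2002}.
He used it to define the constants by a formula depending on the
function field.
The idea of gaining uniformity by putting such sets of ratios in a
family, and selecting members by a closure condition, is from
\cite{PoonenPop}.
What we add is the family obtained by intersecting a fixed set $D$ with
its own dilates, and the use of $\Gamma$ to control every member.
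\end{remark}

\section{Some facts about Fermat curves}\label{S:Fermat}

In the two lemmas below, $m \ge 4$ is an integer that is nonzero in the
fields considered, and a \defi{solution} is a pair $(x,y)$ with
\begin{equation}\label{E:Fermat}
        y^m = 1+x^m.
\end{equation}

\begin{lemma}\label{L:no poles}
Let $\OO$ be a discrete valuation ring with fraction field $M$, and let
$\delta$ be a derivation of $M$ with $\delta(\OO) \subseteq \OO$.
For a solution $(x,y)$ with $x,y \in M^\times$, put
\[
        \xi := \frac{\delta x}{y^{m-1}} = \frac{\delta y}{x^{m-1}}.
\]
Then $\xi$, $x\xi$, and $y\xi$ lie in $\OO$.
\end{lemma}

\begin{proof}
Differentiating \eqref{E:Fermat} shows that the two fractions agree.
If $x \in \OO$, then $y \in \OO$ and at least one of $x,y$ is a unit,
so the claim is clear.
Otherwise $\ord x = \ord y = -e$ for some $e>0$.
Then $\delta x = -x^2\,\delta(1/x)$ has order at least $-2e$,
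so $\ord \xi \ge (m-3)e \ge e$.
\end{proof}

The next lemma is the case of a Fermat curve in the classical theorem
of de~Franchis \cite{deFranchis1913} (see \cite{Samuel1966} for
arbitrary characteristic).
We include a proof, which is an explicit form of the usual argument by
boundedness and rigidity.

\begin{lemma}\label{L:finite}
Let $X$ be a smooth projective connected curve over an algebraically
closed field $k$, and let $F=k(X)$.
Only finitely many solutions $(x,y) \in F^2$ have $dx \ne 0$.
\end{lemma}

\begin{proof}
Fix $\tau \in F$ with $d\tau \ne 0$, and write $f' := df/d\tau$.
The $k$-vector space
\[
        V := \{f \in F : f\,d\tau \text{ is regular on } X\}
\]
is finite-dimensional.
Given a solution with $x' \ne 0$, put $w := x'/y^{m-1}$, $u := xw$,
and $v := yw$.
Apply Lemma~\ref{L:no poles} at each point of $X$, with
$\delta = d/d\pi$ for a uniformizer $\pi$; it shows that
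$u,v,w \in V$. Moreover,
\begin{equation}\label{E:Z}
  vw \ne 0, \qquad v^m = w^m+u^m, \qquad w^{m-4}(u'w-uw') = v^{m-1}.
\end{equation}
The last equation is $x'=wy^{m-1}$ with denominators cleared.
Fix a basis of $V$.
Expanded in a $k$-basis of $F$, the two equations in \eqref{E:Z} become
polynomial equations over $k$ in the coordinates of $u,v,w$.
Hence \eqref{E:Z} defines a locally closed subset $Z$ of the affine
space $V^3$.
Since $(x,y)=(u/w,v/w)$, it is enough to show that $Z$ is finite.

Suppose that $Z$ has an irreducible component of positive dimension,
and let $L$ be its function field.
The generic point of this component is a triple $(u,v,w)$ in
$V \otimes_k L$ whose coordinates generate $L$ over $k$.
It satisfies \eqref{E:Z} in the function field
$M := \operatorname{Frac}(F \otimes_k L)$ of $X_L$,
where $f \mapsto f'$ is extended so as to vanish on $L$.
Thus $(x,y) := (u/w,v/w)$ is a solution with $x' = wy^{m-1} \ne 0$.
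In particular, $x \notin L$.

Since $L|k$ has a nonempty separating transcendence basis, there is a
nonzero $k$-derivation $\delta$ of $L$.
Extend it to $M$ so as to vanish on $F$.
Then $\delta$ commutes with $f \mapsto f'$, since the commutator is a
derivation vanishing on $F$ and $L$.
Also, $\delta$ preserves the local rings of $X_L$, since these are
localizations of the rings $\OO_X(U) \otimes_k L$ for affine open
$U \subseteq X$.
By Lemma~\ref{L:no poles}, the functions $\xi = \delta x/y^{m-1}$ and
$x\xi$ have no poles on $X_L$, so both belong to $L$.
As $x \notin L$, this forces $\xi=0$, so $\delta x = \delta y = 0$.
Therefore $\delta$ kills $w = x'/y^{m-1}$, $u=xw$, and $v=yw$, and
hence all their coordinates.
These generate $L$ over $k$, so $\delta$ vanishes on $L$,
contrary to its choice.
\end{proof}

From now on, for a given field $K$, let $m$ be $5$ if $\Char K=2$,
be $4$ if $\Char K=5$, and be $20$ otherwise.
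Then $m \ge 4$ and $m$ is nonzero in $K$.
Since Frobenius is an injective ring homomorphism, the equation
$y^{20}=1+x^{20}$ is equivalent to \eqref{E:Fermat}.
So $D$ is the set of $x$-coordinates of the solutions in $K^2$.
(This is the reason for the exponent $20$.)

\begin{proposition}\label{P:Gamma}
Let $K$ be finitely generated over an arbitrary field $k$.
The subgroup $\Gamma$ of $K^\times$ generated by the nonconstant
elements of $D$ is finitely generated.
\end{proposition}

\begin{proof}
First suppose that $k$ is algebraically closed and $\trdeg(K|k)=1$.
Let $(x,y)$ be a solution with $x \notin k$.
In characteristic $0$ we have $dx \ne 0$.
In characteristic $p$, write $(x,y)=(x_1^q,y_1^q)$ with $x_1,y_1 \in K$
and with $q \in \{1,p,p^2,\ldots\}$ as large as possible;
there is a largest $q$ because $q$ divides the order of a zero of $x$.
Then $(x_1,y_1)$ is a solution.
If $dx_1$ were $0$, then $dy_1$ would be $0$ too, and $x_1,y_1$ would
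both be $p$-th powers. So $dx_1 \ne 0$.
In either case, $\Gamma$ is generated by the $x$-coordinates of the
finitely many solutions in Lemma~\ref{L:finite}.

In general, choose a transcendence basis $t_1,\ldots,t_d$ of $K|k$.
Inside an algebraic closure $\Kbar$ of $K$, let $k_i$ be the algebraic
closure of $k(t_j : j \ne i)$.
The case just treated applies to $Kk_i|k_i$, and gives a finitely
generated group $\Gamma_i \subseteq \Kbar^\times$.
By the exchange property, each nonconstant element of $K$ lies outside
some $k_i$.
Thus $\Gamma$ is a subgroup of the finitely generated abelian group
$\Gamma_1 \cdots \Gamma_d$.
\end{proof}

\section{Recognizing the constants}\label{S:constants}

\begin{lemma}\label{L:not fg}
If $k$ is an infinite field, then $k^\times$ is not finitely generated.
\end{lemma}

\begin{proof}
If $k$ is algebraic over a finite field, then $k^\times$ is an infinite
abelian torsion group.
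Otherwise $k$ contains $\Q$ or a rational function field $\F_p(z)$,
whose multiplicative group has infinite rank by unique factorization.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:constants}]
The field of constants is algebraic over $k$, hence large, so we may
take it as our $k$.
Let $\Gamma$ be as in Proposition~\ref{P:Gamma};
thus $D \subseteq k \cup \Gamma$.
The sets $S_a$ have three properties.
\begin{enumerate}
\item\label{I:contains}
For $a \in k$, every $s \in k$ lies in $S_a$.

\noindent{\em Proof:}
Let $(c_1,\ldots,c_4) := (1,a,s,as)$.
The conditions
\[
        y_i^m = 1+(c_ix)^m, \qquad y_i \ne 0 \qquad (i=1,\ldots,4)
\]
define a curve over $k$ that is \'etale over the $x$-line, and hence
smooth.
By largeness, its component through $(0,1,1,1,1)$ has infinitely many
$k$-points.
At most $m^4$ of them have $x=0$, and any other shows that $s \in S_a$.

\item\label{I:contained}
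For $a \in k^\times - \Gamma$, we have $S_a \subseteq k$.

\noindent{\em Proof:}
Suppose that $z$ and $az$ both lie in $D$.
If $z \notin k$, then both lie in $\Gamma$, and so does their ratio
$a$, which is false. Hence $z \in k$.
Given $s \in S_a$, with $x$ as in Definition~\ref{D:sets}, apply this
to $z=x$ and to $z=sx$ to get $s \in k$.

\item\label{I:small}
For every $a \in K$, we have $S_a - \{0\} \subseteq k^\times\Gamma$.

\noindent{\em Proof:}
A nonzero element $s=(sx)/x$ of $S_a$ is a ratio of two nonzero
elements of $D$.
\end{enumerate}

Suppose that $t \in k$.
Since $\Gamma \cap k^\times$ is finitely generated,
Lemma~\ref{L:not fg} provides $a \in k^\times - \Gamma$.
By \eqref{I:contains} and \eqref{I:contained}, $S_a=k$.
This set contains $0$ and is stable under $s \mapsto 1+ts$,
so $\phi(t)$ holds.

Conversely, suppose that $\phi(t)$ holds, with witness $a$, and that
$t \notin k$.
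By induction, $S_a$ contains $f_n := 1+t+\cdots+t^{n-1}$ for all
$n \ge 1$.
Let $n$ range over the primes different from $\Char k$.
The roots of the polynomial $f_n \in k[t]$ are then the primitive
$n$-th roots of unity, so these polynomials are nonconstant and
pairwise coprime.
Their classes therefore generate a subgroup of infinite rank in
$K^\times/k^\times$.
By \eqref{I:small}, this subgroup lies in the image of $\Gamma$,
which contradicts Proposition~\ref{P:Gamma}.
\end{proof}

\begin{remark}
Largeness was not used in \eqref{I:small} or in the last paragraph.
So over any ground field, only constants can satisfy $\phi$.
In particular, the sentence $(\forall t)\,\phi(t)$ holds in every large
field, and fails in every finitely generated transcendental extension
of any field.
\end{remark}

\begin{remark}
In prenex form, $\phi$ has three blocks of quantifiers,
$\exists\forall\exists$. Two blocks are not enough.
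Suppose that Theorem~\ref{T:constants} holds with $\psi$ in place of
$\phi$, and let $\Omega$ be an algebraic closure of $\C(t)$.
Then $\psi(t)$ is true in every finitely generated extension of
$\Omega$, and false in every finite extension $K$ of $\C(t)$.
If $\psi$ is $\exists\forall$, then $\psi(t)$ descends from $\Omega$ to
any such $K \subset \Omega$ containing the witnesses, a contradiction.
If $\psi$ is $\forall\exists$, then $\psi(t)$ is preserved by directed
unions, so it is true in every field containing $\Omega$.
By compactness, it is true in every field containing a suitable $K$,
and so in $K$ itself, again a contradiction.
\end{remark}

\begin{thebibliography}{Sam66}

\bibitem[dF13]{deFranchis1913}
M.~de Franchis,
\emph{Un teorema sulle involuzioni irrazionali},
Rend. Circ. Mat. Palermo \textbf{36} (1913), 368.

\bibitem[Koe02]{Koenigsmann2002}
J.~Koenigsmann,
\emph{Defining transcendentals in function fields},
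J. Symbolic Logic \textbf{67} (2002), no.~3, 947--956.

\bibitem[PP06]{PoonenPop}
B.~Poonen and F.~Pop,
\emph{First-order definitions in function fields over anti-Mordellic
fields}, arXiv:math/0602541 (2006).
Published as \emph{First-order characterization of function field
invariants over large fields}, in Model theory with applications to
algebra and analysis, Vol.~2, Cambridge Univ. Press, 2008.
Our numbering refers to the arXiv version.

\bibitem[Pop96]{Pop1996}
F.~Pop,
\emph{Embedding problems over large fields},
Ann. of Math. (2) \textbf{144} (1996), no.~1, 1--34.

\bibitem[Sam66]{Samuel1966}
P.~Samuel,
\emph{Compl\'ements \`a un article de Hans Grauert sur la conjecture
de Mordell},
Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{29} (1966), 55--62.

\end{thebibliography}

\end{document}
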